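\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Law}{\mathcal{L}}

\title{On the Exact Long Time Rates of Layered Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long time limit theorem of Houdr\'e and Kawai for layered stable
processes is given its exact rate, in a Wasserstein distance built on the
uniform norm of the paths. For the process with two pure layers, matching
upper and lower bounds are obtained for all indices, dimensions and spectral
measures. When the outer index $\beta$ lies in $(1,2)$, the whole path
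converges at the rate $h^{1-2/\beta}$ of a single marginal. The process can
be coupled with its stable limit at a bounded distance for all time if and
only if $\beta<1$ and the jumps are not confined to a half-space. A bound for
general layered stable processes is also proved, and it is optimal when
$1\le\beta<2$.
\end{abstract}

\section{Introduction and preliminaries}

A layered stable process is a L\'evy process whose small jumps follow a power
law of index $\alpha\in(0,2)$ and whose large jumps follow a power law of
index $\beta>0$. These processes were introduced by Houdr\'e and
Kawai~\cite{HK}. By their Theorem 3.2, such a process, observed on $[0,h]$ and
rescaled, converges weakly as $h\to\infty$ to a $\beta$-stable process if
$\beta<2$, and to a Brownian motion if $\beta>2$. That theorem gives no rate
and leaves out $\beta=2$.

For Gaussian limits, optimal rates on path space come from the construction
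of Koml\'os, Major and Tusn\'ady~\cite{KMT} and from its multivariate
versions~\cite{Z,GZ}. Less is known for stable limits. Gonz\'alez C\'azares,
Kramer-Bang and Mijatovi\'c~\cite{GKM} obtain rates in short time, often
sharp ones, by coupling the jumps one by one. In long time, sharing the common
jumps in this way leaves a martingale of size $h^{1/2}$, and so gives the rate
$h^{1/2-1/\beta}$. (See Lim and Ooi~\cite{LO} for optimal couplings which do
not anticipate the future.) For sums of Pareto type variables with
$1<\beta<2$, a single marginal converges at the much faster rate
$h^{1-2/\beta}$; see Chen, Nourdin and Xu~\cite{CNX}. Coutin, Decreusefond and
Huang~\cite{CDH} lift this to the paths of random walks in fractional Sobolev
norms, at the cost of more than half of the exponent.

In this paper the exact rate is found in the uniform norm. For the process
with two pure layers of indices $\alpha\ne\beta$ and spectral measure $\sigma$,
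the distance to the limit is of the following order (Theorem~\ref{main}):
\[
\begin{array}{ll}
h^{-1/\beta},&\text{if $\beta<1$ and no closed half-space carries $\sigma$},\\
h^{-1/\beta}\ln h,&\text{if $\beta<1$ and a closed half-space carries $\sigma$, or if $\beta=1$},\\
h^{1-2/\beta},&\text{if $1<\beta<2$},\\
(\ln h)^{-1/2},&\text{if $\beta=2$},\\
h^{1/\beta-1/2},&\text{if $\beta>2$}.
\end{array}
\]
The first three lines are the main contribution; the last two follow quickly
from the Gaussian theory. The second and third upper bounds are special cases
of a bound for general layered stable processes (Theorem~\ref{general}), which
cannot be improved when $1\le\beta<2$ (Proposition~\ref{sharp}). The first
comes from a coupling whose error, before rescaling, is bounded by a
deterministic constant on the whole half-line (Theorem~\ref{bounded}).

Both constructions pass the discrepancy between the small jumps up to larger
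and larger jumps. The first one uses Stein kernels, which
Chatterjee~\cite{C} brought to Gaussian strong approximation, and integration
by parts in the jump sizes, which goes back to Bismut~\cite{Bi}. The second one
is closest to the work of Hal\'asz and Major~\cite{HM}, who found that two
random walks with different step laws can stay at a bounded distance. Step 3
of the proof of Theorem~\ref{bounded} was inspired by their example. In the
presence of exponential moments such behavior is excluded by an argument of
B\'artfai~\cite{Ba} and of Erd\H{o}s and R\'enyi~\cite{ER}, which we use in the
half-space case.

We now fix some notation. The Euclidean norm is $\|\cdot\|$, and
$\|\omega\|_h:=\sup_{t\le h}\|\omega(t)\|$ for a path $\omega$ and
$h\le\infty$. The indicator of $[s,\infty)$ is written $\one_s$, and $\Law$
stands for ``law''. Half-spaces have the origin on their boundary. A dyadic
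interval is one of the form $(l2^k,(l+1)2^k]$. Positive constants $c,C$ may
change from line to line and never depend on $h$, and $f\asymp g$ means
$cg\le f\le Cg$. For a finite measure $\sigma$ on $S^{d-1}$, a L\'evy measure
has {\it radial density} $q$ if it is the image of
$\sigma(d\xi)q(r,\xi)dr$ under $(r,\xi)\mapsto r\xi$. The stable L\'evy
measure $\nu_\sigma^\beta$ has radial density $r^{-1-\beta}$.

Zaitsev~\cite{Z} proved that the partial sums $S_k$ of iid centered vectors
with a finite exponential moment can be coupled with Gaussian partial sums
$T_k$ of the same covariance so that
$\E\exp(c\max_{k\le n}\|S_k-T_k\|)\le Cn^C$. A L\'evy process with bounded
jumps has oscillations over unit intervals with exponential moments, so the
largest of $n$ of them has mean $O(1+\ln n)$. This gives the following.

\begin{Lem}\label{kmt}
A centered L\'evy process $Y$ with bounded jumps can be coupled, for each
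$h\ge1$, with a Brownian motion $B$ of the same covariance so that
$\E\|Y-B\|_h\le C(1+\ln h)$.
\end{Lem}

\section{Definitions and basic properties}

Throughout, the support of $\sigma$ spans $\R^d$. For the process defined next
this is no restriction, since one can pass to the span.

\begin{Def}\label{model}
The measure $\sigma$ is one-sided if it is carried by a closed half-space, and
two-sided otherwise. The pure layered stable process with indices
$(\alpha,\beta)\in(0,2)\times(0,\infty)$ is the L\'evy process $X$ with
\begin{equation}\label{cf}
\E e^{i\langle y,X_1\rangle}=\exp\int\big(e^{i\langle y,z\rangle}-1
-i\langle y,z\rangle\one_{\{\|z\|\le1\}}\big)\nu(dz),
\end{equation}
where $\nu$ has radial density
$r^{-1-\alpha}\one_{(0,1]}(r)+r^{-1-\beta}\one_{(1,\infty)}(r)$.
\end{Def}

This is Example 2.2 of \cite{HK}. For $\beta<2$, we denote by $Z$ the stable
process given by (\ref{cf}) with $\nu=\nu_\sigma^\beta$, and we set
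$Z^b_t:=Z_t+bt$ for $b\in\R^d$.

\begin{Def}
For c\`adl\`ag processes $X,X'$, for $h>0$ and for $a\in(0,\infty]$, let
\[
W_h^a(X,X'):=\inf\E\big[a\wedge\|X-X'\|_h\big],\qquad W_h:=W_h^\infty,
\]
the infimum being over all couplings.
\end{Def}

These distances satisfy the triangle inequality, by gluing of couplings. They
do not increase when the same independent process is added to both arguments.
For L\'evy processes, concatenating independent couplings gives
$W_{nh}^a\le nW_h^a$.

A {\it test function} is a map $F(\omega)=f(\omega(t_1),\dots,\omega(t_p))$,
where $t_j\in[0,h]$ and where $f$ is smooth and bounded together with all its
derivatives. We write $DF[v]$ and $D^2F[v,v']$ for its derivatives in the
directions of paths $v,v'$. Let $|\nabla F|$ be the measure
$\sum_j\|\nabla_jf\|\delta_{t_j}$ on the time axis, and let $\|\nabla F\|$ be
its mass. Both depend on $\omega$, and
$|DF[v]|\le\int\|v(t)\|\,|\nabla F|(dt)$.

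\begin{Lem}\label{dual}
(i) If $|\E F(X)-\E F(X')|\le A$ for all test functions with
$\|\nabla F\|\le1$, then $W_h(X,X')\le A$.

\noindent (ii) Let $\{\PP_\theta:\theta\in[0,1]\}$ be laws of c\`adl\`ag paths,
continuously differentiable in total variation. If
$|\frac{d}{d\theta}\E_\theta F|\le A\,\E_\theta\|\nabla F\|$ for all test
functions, then $\PP_0$ and $\PP_1$ have a coupling under which
$\|\omega-\omega'\|_h\le A$ a.s.
\end{Lem}

\begin{proof}
Let $T$ be a countable dense set of times containing $h$. The couplings of two
laws on $(\R^d)^T$ form a weakly compact set, and the supremum over $T$ is an
increasing limit of continuous functions. It is therefore enough to work with
finitely many times, that is, on $(\R^d)^p$ with the norm $\max_j\|x_j\|$. Then
(i) is the Kantorovich--Rubinstein duality, after truncation and mollification.

For (ii), let $B$ be closed and let $\delta>0$. Take $\varphi$ smooth and
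nonincreasing, equal to $1$ on $(-\infty,\delta]$ and to $0$ on
$[2\delta,\infty)$. Let $F_\theta$ be the convolution of
$\varphi({\rm dist}(\cdot,B)-A\theta)$ with a mollifier of radius $\delta$.
Then $\partial_\theta F_\theta\ge A\|\nabla F_\theta\|$, so
$\E_\theta F_\theta$ is nondecreasing. Letting $\delta\to0$ gives
$\PP_0(B)\le\PP_1({\rm dist}(\cdot,B)\le A)$. By Strassen's
theorem~\cite{St}, this inequality for all closed $B$ is equivalent to the
existence of the coupling.
\end{proof}

\section{Approximation by the long time limiting stable process}

In this section $\beta\in(0,2)$, and for $h\ge1$ we put
\[
\Phi(h):=\begin{cases}1+\ln h,&\text{if }\beta\le1,\\
h^{1-1/\beta},&\text{if }\beta>1.\end{cases}
\]
Let $R$ be a compound Poisson process whose L\'evy measure is the restriction
of $c_0\nu_\sigma^\beta$ to $\{\|z\|>r_0\}$, for some $c_0,r_0>0$. A path $v$
is {\it carried by} an interval if it vanishes to the left of the interval and
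is constant to the right of it. Its terminal value $v(\infty)$ has coordinates
$v^i(\infty)$. The next result says that $R$ hides a small perturbation.

\begin{Prop}\label{cascade}
For $\theta\in[0,1]$, let $A^\theta$ be a process, and let $V_n$ and
$U_{n,i}$, $n\ge1$, $i\le d$, be random paths carried by $(n-1,n]$ and
depending on $\theta$, the whole family being independent of $R$. Assume that,
for every test function $F$, $\E F(A^\theta)$ is continuously differentiable
in $\theta$ and
\begin{equation}\label{stein}
\frac{d}{d\theta}\E F(A^\theta)=\sum_n\E\,DF(A^\theta)[V_n],\qquad
\E\big[V_n^i(\infty)F(A^\theta)\big]=\E\,DF(A^\theta)[U_{n,i}].
\end{equation}
Assume also that the variables
$N_n:=\|V_n\|_\infty+\sum_i\|U_{n,i}\|_\infty$ are independent, with
$\E e^{N_n/\epsilon}\le C_0$. Then
\[
W_h(R+A^0,R+A^1)\le C\epsilon\,\Phi(h),\qquad h\ge1,
\]
where $C$ depends only on $\beta,\sigma,c_0,r_0$ and $C_0$.
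\end{Prop}

\begin{proof}
We may take $h=2^K$ with $K\ge1$.

{\it Step 1: integration by parts at each scale.}
Choose disjoint sets $K_1,\dots,K_d\subset S^{d-1}$ of positive
$\sigma$-measure such that the matrices with columns $\xi_j\in K_j$ have
uniformly bounded inverses. Let $\rho_k:=r_02^{k/\beta}$, and say that a jump
of $R$ has level $k\ge0$ if its size is in $(\rho_k,\rho_{k+1})$. A dyadic
interval $I$ of length $2^k$ is {\it occupied} if, for each $j$, it contains
exactly one jump of level $k$ with direction in $K_j$. The probability of this
is positive and does not depend on $I$ or $k$. Given the times, levels and
directions of all jumps, the sizes of these $d$ jumps, divided by $\rho_k$,
form a vector $x_I$ with density proportional to $\prod_jx_j^{-1-\beta}$ on
$(1,2^{1/\beta})^d$.

Fix a nonzero smooth function $b$ with values in $[0,1]$ and compact support
in this cube. Let $b_I:=b(x_I)$ if $I$ is occupied, and $b_I:=0$ otherwise. The
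$b_I$ are iid, with mean $2c_1>0$, say. Let $e_i$ be the $i$-th coordinate
vector. If $I$ is occupied, with jump times $s_j$ and directions $\xi_j$, write
$e_i=\sum_jw_j\xi_j$ and set $e_{I,i}:=\sum_jw_j\xi_j\one_{s_j}$. This path is
carried by $I$, is bounded by $C$, and has terminal value $e_i$.

Fix $n$ and $k$. Number the dyadic intervals of length $2^k$ consecutively,
with $0$ for the one containing $(n-1,n]$. For $l\ge0$, let $\mathcal{B}_l$
consist of the intervals numbered $2^l,\dots,2^{l+1}-1$, and let $\bar b_l$ be
the average of $b_I$ over $\mathcal{B}_l$. Take a smooth
$\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,c_1/2]$ and to $1$ on $[c_1,1]$, and
define
\[
\pi_l:=\chi(\bar b_l)\prod_{l'<l}(1-\chi(\bar b_{l'})),\qquad
g_l:=\frac{\pi_l}{2^l\bar b_l},\qquad
u^k_{n,i}:=\sum_{l\ge0}g_l\sum_{I\in\mathcal{B}_l}b_Ie_{I,i},
\]
with $g_l=0$ if $\pi_l=0$. Let $l^*$ be the first $l$ with $\bar b_l\ge c_1$.
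Then $\sum_{l\le l^*}\pi_l=1$ and $\pi_l=0$ for $l>l^*$. Thus $u^k_{n,i}$ is
bounded by $C$, has terminal value $e_i$, and is carried by the intervals
numbered $1,\dots,T^k_n$, where $T_n^k:=2^{l^*+1}$. By Hoeffding's inequality,
\begin{equation}\label{reach}
\PP(T^k_n>x)\le Ce^{-cx}.
\end{equation}

Differentiation along $e_{I,i}$ is the operator
$\rho_k^{-1}\sum_jw_j\partial/\partial x_{I,j}$. For $I\in\mathcal{B}_l$ we
have $g_l\le C2^{-l}\pi_l$ and $|\partial g_l/\partial b_I|\le C4^{-l}$. We
integrate by parts in each $x_I$; there is no boundary term, because of the
factor $b_I$. For every test function $G$, this gives
\begin{equation}\label{ibp}
\E\,DG[u^k_{n,i}]=\E\big[M^k_{n,i}G\big],\qquad
|M^k_{n,i}|\le\frac{C}{\rho_k}\sum_l(\pi_l+2^{-l})\le\frac{C}{\rho_k}.
\end{equation}
Both $u^k_{n,i}$ and $M^k_{n,i}$ depend only on the jumps of level $k$, and
(\ref{ibp}) holds conditionally on everything else.

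{\it Step 2: passing from scale to scale.}
Let $F$ be a test function, evaluated at $R+A^\theta$. Fix $n\le h$, drop it
from the notation, and put $H_{ij}:=U^j_i(\infty)$. The second identity in
(\ref{stein}), applied given $R$ to $DF[u^0_i]$, yields
\[
\E\,DF[V]=\E\,DF\Big[V-\sum_iV^i(\infty)u^0_i\Big]+\sum_i\E\,D^2F[u^0_i,U_i].
\]
Let $H^{(k)}$ be $H$ for even $k$ and its transpose for odd $k$, and let
$S_k:=\sum_{i,j}\E\big[H^{(k)}_{ij}D^2F[u^k_i,u^{k+1}_j]\big]$. By
(\ref{ibp}) at level $0$,
\[
\sum_i\E\,D^2F[u^0_i,U_i]
=\E\,DF\Big[\sum_iM^0_i\Big(U_i-\sum_jH_{ij}u^1_j\Big)\Big]+S_0.
\]
By the symmetry of $D^2F$ and by (\ref{ibp}) at level $k+1$,
\[
S_k-S_{k+1}
=\sum_{i,j}\E\big[H^{(k)}_{ij}D^2F[u^k_i-u^{k+2}_i,u^{k+1}_j]\big]
=\E\,DF\Big[\sum_{i,j}H^{(k)}_{ij}M^{k+1}_j(u^k_i-u^{k+2}_i)\Big].
\]
Finally $S_{K-1}=0$, since $u^K_j$ vanishes on $[0,h]$.

Each path appearing inside $DF$ on the right hand sides vanishes up to time
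$n-1$. It vanishes again once the paths $u$ in it have reached their terminal
values. Summing over $n$, we get
$\frac{d}{d\theta}\E F=\E\,DF[\mathcal{V}]$, where $\mathcal{V}$ does not
depend on $F$ and
\begin{equation}\label{field}
\|\mathcal{V}(t)\|\le C\sum_{k=0}^K\rho_k^{-1}\sum_{n\in\mathcal{N}_k(t)}N_n.
\end{equation}
Here $\mathcal{N}_k(t)$ is the set of those $n\le h$ for which $t$ lies in one
of the intervals numbered $0,\dots,T^k_n$.

{\it Step 3: the size of $\mathcal{V}$.}
Let $\Gamma_k(t)$ be the least number of consecutive dyadic intervals of
length $2^k$ covering $\mathcal{N}_k(t)$. Since $T^k_n$ depends on $n$ only
through the dyadic interval containing it, (\ref{reach}) and a union bound give
$\E e^{c\Gamma_k(t)}\le C$. The processes $\Gamma_k$ are independent, and
$\Gamma_k$ is constant on dyadic intervals of length $2^k$.

Let $\Lambda$ be the maximum of $(\sum_{n\in J}N_n-\epsilon|J|\ln C_0)^+$ over
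the intervals of integers $J\subset[1,h]$. Then
$\E e^{\Lambda/\epsilon}\le1+h^2$, so $\E\Lambda\le C\epsilon K$. By
(\ref{field}),
\[
\|\mathcal{V}(t)\|\le C\Lambda+C\epsilon\sum_{k=0}^K2^{k(1-1/\beta)}\Gamma_k(t).
\]
If $\beta\le1$, the last sum is at most $\sum_k\Gamma_k(t)$. Since
$\E\max_t\exp(c\sum_k\Gamma_k(t))\le2^KC^{K+1}$, its maximum has mean at most
$CK$. If $\beta>1$, we use $\E\max_t\Gamma_k(t)\le C(K-k+1)$ and sum over $k$.
In both cases $\E\|\mathcal{V}\|_h\le C\epsilon\Phi(h)$, and
Lemma~\ref{dual} (i) applies.
\end{proof}

We apply this to two kinds of perturbations.

\begin{Lem}\label{two}
(i) If $Y$ is a centered L\'evy process with bounded jumps, independent of
$R$, then $W_h(R+Y,R)\le C\Phi(h)$ for $h\ge1$.

\noindent (ii) Fix $c_*>0$. Let $w(r,\xi)$ be measurable, Lipschitz in $r$ and
zero for $r\notin[1,4]$, with $|w|\le\epsilon$ and $|\partial_rw|\le c_*/2$.
Let $A^\theta$ be the centered compound Poisson process, independent of $R$,
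with radial density $q_\theta:=c_*\one_{(0,4]}-\theta\partial_rw$. Then
$W_h(R+A^0,R+A^1)\le C\epsilon\Phi(h)$ for $h\ge1$, where $C$ depends neither
on $w$ nor on $\epsilon$.
\end{Lem}

\begin{proof}
(i) By Lemma~\ref{kmt}, we may replace $Y$ by a Brownian motion $B$, with
covariance matrix $\Sigma_B$, say. Take $A^\theta=\theta B$. Gaussian
integration by parts gives (\ref{stein}) with
\[
V_n(t)=B_{t\wedge n}-B_{t\wedge(n-1)},\qquad
U_{n,i}(t)=\theta\,(t\wedge n-t\wedge(n-1))\,\Sigma_Be_i,
\]
and Proposition~\ref{cascade} applies with $\epsilon=1$.

(ii) Write $A=A^\theta$. Differentiating the compound Poisson law, and then
integrating by parts in $r$, we get
\[
\frac{d}{d\theta}\E F(A)=\int ds\int\sigma(d\xi)\int w(r,\xi)\,
\E\big(DF(A+r\xi\one_s)-DF(A)\big)[\xi\one_s]\,dr.
\]
By Mecke's formula, the first identity in (\ref{stein}) holds when $V_n$ is the
compensated sum of $(w/q_\theta)(r,\xi)\,\xi\one_s$ over the jumps $(s,r\xi)$
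of $A$ in $(n-1,n]$. Let $\bar w(r,\xi):=\int_r^4w(r',\xi)dr'$. The same
formula gives
\begin{align*}
\E[V^i_n(\infty)F(A)]
&=\int_{n-1}^nds\int\sigma(d\xi)\,\xi^i\int_0^4w\,
\E\big[F(A+r\xi\one_s)-F(A)\big]dr\\
&=\int_{n-1}^nds\int\sigma(d\xi)\,\xi^i\int_0^4\bar w\,
\E\,DF(A+r\xi\one_s)[\xi\one_s]\,dr.
\end{align*}
So the second identity holds when $U_{n,i}$ is the sum of
$(\bar w/q_\theta)(r,\xi)\,\xi^i\xi\one_s$ over the same jumps. Finally,
$N_n\le C\epsilon(1+\#\{\text{jumps in }(n-1,n]\})$.
\end{proof}

We can now treat general layered stable processes. No condition is put on the
small jumps, and a Gaussian component is allowed.

\begin{Thm}\label{general}
Let $\beta\in(0,2)$, and let $\epsilon:[1,\infty)\to[0,\infty)$ be
nonincreasing with limit $0$. Let $X'$ be a L\'evy process whose L\'evy measure
has, outside some ball, a radial density $q$ with
\[
|r^{1+\beta}q(r,\xi)-1|\le\epsilon(r).
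\]
Then for each $h\ge1$ there is $b\in\R^d$ such that, with $a=h^{1/\beta}$,
\begin{equation}\label{genbound}
W_h^a(X',Z^b)\le C\Big(\Phi(h)+\int_1^a\epsilon(r)\,\Phi(hr^{-\beta})\,dr\Big).
\end{equation}
\end{Thm}

In the notation of \cite{HK}, our $\sigma$ is $\sigma_2$ and our $q$ is
$q/c_2$. The hypothesis says that their relation
$q(r,\xi)\sim c_2(\xi)r^{-1-\beta}$ holds uniformly in $\xi$. Dividing
(\ref{genbound}) by $a$ gives a rate in their Theorem 3.2 (i), for a suitable
centering.

\begin{proof}
Take a smooth $\varphi$ supported in $[1,4]$ with
$\sum_{j\in\mathbb{Z}}\varphi(2^{-j}r)=1$. For $j\ge j_0$, with $j_0\ge1$
large, set
\[
w_j(r,\xi):=\varphi(2^{-j}r)\int_r^\infty(q(s,\xi)-s^{-1-\beta})ds,\qquad
q_j:=r^{-1-\beta}-\sum_{i=j_0}^j\partial_rw_i,
\]
and let $q_{j_0-1}:=r^{-1-\beta}$. We have
$|w_j|+2^j|\partial_rw_j|\le C\epsilon(2^j)2^{-j\beta}$. So, for $j_0$ large,
$q_j\ge\frac34r^{-1-\beta}$ for all $j\le\infty$. Also $q_\infty=q$ for
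$r>2^{j_0+1}$. Define $J$ by $2^J\le a<2^{J+1}$. We may assume $J\ge j_0$,
since $W_h^a\le a$. We pass from $Z$ to $X'$ in three stages, and collect all
the drifts in $b$.

First let $j_0\le j\le J$, and divide space by $2^j$ and time by $2^{j\beta}$.
The process with density $q_{j-1}$ then contains, as independent summands, $R$
with $c_0=1/4$, $r_0=1$, and $A^0$ of Lemma~\ref{two} (ii) with
$c_*=4^{-2-\beta}$. Passing to $q_j$ replaces $A^0$ by $A^1$, with
$w(r,\xi)=2^{j\beta}w_j(2^jr,\xi)$. In the original units, this costs at most
$C2^j\epsilon(2^j)\Phi(h2^{-j\beta})$. By monotonicity, the sum of these costs
is at most a multiple of the integral in (\ref{genbound}).

Next, the L\'evy measures with densities $q_J$ and $q_\infty$ differ by at
most $C\epsilon(2^J)/h$ in total variation. The processes can thus be made to
coincide on $[0,h]$ outside an event of probability $C\epsilon(2^J)$. This
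costs $Ca\epsilon(2^J)$, which is again bounded by a multiple of the integral.

Finally, $X'$ and the process with density $q_\infty$ have the same L\'evy
measure outside a ball, where it dominates $\frac34\nu_\sigma^\beta$. Applying
Lemma~\ref{two} (i) to the remaining part of each costs $C\Phi(h)$.
\end{proof}

\section{Coupling at a bounded distance}

When $\sigma$ is two-sided, the logarithm can be removed for $\beta<1$, and the
bounds hold almost surely rather than in the mean.

\begin{Thm}\label{bounded}
Let $\beta\in(0,2)$ and let $\sigma$ be two-sided. Let $L$ be a L\'evy process
whose L\'evy measure dominates the one with radial density
$c(1+r)^{-1-\beta}$. Let $Y$ and $Y'$ be centered L\'evy processes with bounded
jumps, independent of $L$, such that $Y_{1/2}$ and $Y'_{1/2}$ have bounded
densities. Then, for each $h\ge1$, the processes $L+Y$ and $L+Y'$ have a
coupling $(\omega,\omega')$ with
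\[
\|\omega-\omega'\|_h\le C\Big(1+\int_1^ht^{-1/\beta}dt\Big)\quad a.s.
\]
If $\beta<1$, one may take $h=\infty$.
\end{Thm}

\begin{proof}
We may take $h=2^K$ with $K\ge1$. The case $h=\infty$ then follows by the
compactness used in Lemma~\ref{dual}. In this proof $\rho_k:=2^{k/\beta}$.

{\it Step 1: cells, filling and shifting.}
The origin is interior to the convex hull of finitely many points of the
support of $\sigma$. Take small disjoint neighborhoods $K_1,\dots,K_m$ of these
points. For all $\xi_j\in K_j$, the map $S:r\mapsto\sum_jr_j\xi_j$ from $\R^m$
to $\R^d$ has a right inverse $S^\dagger$ of norm at most $C$, and a kernel
vector $e$ with $1\le e_j\le C$. Both can be chosen continuous in $(\xi_j)$.

Let $p(r):=2(1+r)^{-3}$. A {\it reservoir of level} $k$ is a compound Poisson
process with $m$ types of jumps. The jumps of type $j$ occur at rate
$\gamma2^{-k}$; their directions follow $\sigma$ conditioned on $K_j$, and
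their sizes are independent with density $p(r/\rho_k)/\rho_k$. As $\beta<2$,
\[
\sum_{k\ge0}2^{-k}\rho_k^{-1}p(r/\rho_k)\le C(1+r)^{-1-\beta}.
\]
So, for a small fixed $\gamma$, the process $L$ contains as independent
summands one reservoir of each level $1,\dots,K$ and two of level $0$, called
{\it main} and {\it auxiliary}. The rest of $L$ is never modified.

A {\it cell} is a reservoir together with a time interval $I$, and is also
denoted by $I$. In the auxiliary reservoir we allow any $I$ with $|I|\le1$. In
the others $I$ is dyadic of length $2^k$, where $k$ is the level, and the cell
is called {\it regular}. The {\it configuration} $\eta$ of a cell is the list
of its jumps in $I$, and $P_I$ is its law. A configuration is {\it full} if all
$m$ types occur, and $P_I^+$ is the restriction of $P_I$ to full
configurations. Write $\rho=\rho_k$, and let $C_I=C$ for regular cells and
$C_I=C|I|^{-m}$ for auxiliary ones.

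To {\it fill} $\eta$, create one jump of each missing type $j$, with a uniform
time in $I$, a direction drawn as above, and a size uniform on $(0,\rho)$. Call
the result $\eta^+$, and let $s$ be the sum of the created jumps, so that
$\|s\|\le m\rho$. Filling can be done continuously, by letting the new jumps
grow from zero at unit speed, one after the other. Let $\eta(u)$,
$0\le u\le u^*$, be this deformation. Then, for $G\ge0$,
\begin{equation}\label{fill}
\Law(\eta^+)\le C_IP_I^+,\qquad
\E\int_0^{u^*}G(\eta(u))du\le C_I\rho\int G\,dP_I.
\end{equation}
Indeed, the types are independent, and for each type the probability of no jump
is $2^k/(\gamma|I|)$ times that of exactly one jump. Moreover
$\one_{(0,1)}\le4p$, and the occupation measure of a growing size is at most
Lebesgue measure on $(0,\rho)$.

To {\it shift} a full configuration by $x\in\R^d$, consider the first jump of
each type. Let $r\in(0,\infty)^m$ be their sizes, let $S^\dagger$ and $e$
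correspond to their directions, and put $\lambda(r):=\min_jr_j/e_j$. Replace $r$
by
\[
r+S^\dagger x+\big(\lambda(r)-\lambda(r+S^\dagger x)\big)e,
\]
and call the new configuration $\Psi_x\eta$. The map
$r\mapsto(r\bmod\R e,\lambda(r))$ identifies the open orthant with
$(\R^m/\R e)\times(0,\infty)$, and takes Lebesgue measure to a multiple of
Lebesgue measure. In these coordinates $\Psi_x$ translates the first factor.
Hence $\Psi$ is an action of $\R^d$ which keeps the sizes positive and
preserves Lebesgue measure. It is $C$-Lipschitz in $x$, and it adds exactly $x$
to the sum of the jumps. Since $p(r')/p(r)\le(1+|r-r'|)^3$,
\begin{equation}\label{shift}
c(1+\|x\|/\rho)^{-3m}P_I^+\le\Psi_xP_I^+\le C(1+\|x\|/\rho)^{3m}P_I^+.
\end{equation}

{\it Step 2: transfer between cells.}
For a function $f$ on $\R^d$, let
\[
[f]_\rho:=\sup_x\rho^d(1+\|x\|/\rho)^{d+6m+2}|f(x)|,\qquad
T_If:=\int f(x)\,\Law(\Psi_{x-s}\eta^+)\,dx.
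\]
The signed measure $T_If$ describes the addition of $x$ to the cell, with
weight $f(x)$. If $Q$ is a measure on the configurations of some cells,
$\langle Q,G\rangle$ denotes the integral of a function $G$ of the whole path,
everything else being held fixed.

Two observations will be used repeatedly. First, suppose that some cells are
deformed while the sum of all their jumps stays constant. Then the path changes
only on the smallest interval $J$ containing these cells. A test function $F$
therefore changes at a rate at most $|\nabla F|(J)$ times the total speed of the
jump sizes. Second, if $b$ and $\zeta$ are random, $\|b\|\le C\rho$ and
$G\ge0$, a change of variable gives
\begin{equation}\label{free}
\int|f(x)|\,\E\,G(x-b,\zeta)\,dx\le
C[f]_\rho\int\frac{\E\,G(x,\zeta)}{\rho^d(1+\|x\|/\rho)^{d+6m+2}}\,dx.
\end{equation}
Thus, in upper bounds, a shift by $x-b$ can be treated as independent of all
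the configurations.

Let $I,I'$ be distinct regular cells whose levels differ by at most one, let
$\rho$ be either scale, and let $y:=x-s-s'$. Consider the deformation
\begin{equation}\label{three}
(\Psi_{x-s}\eta^+,\eta')\ \longrightarrow\ (\Psi_y\eta^+,\eta'^+)\
\longrightarrow\ (\eta^+,\Psi_y\eta'^+)\ \longrightarrow\
(\eta,\Psi_{x-s'}\eta'^+).
\end{equation}
The first move fills $I'$ continuously, while shifting $I$ so as to keep the
sum constant. The second is $(\Psi_{(1-\tau)y}\eta^+,\Psi_{\tau y}\eta'^+)$,
$0\le\tau\le1$. The third is the reverse of the first, with the cells
exchanged. The speeds are at most $C$, $C\|y\|$ and $C$. Apply (\ref{free}),
then (\ref{fill}) and (\ref{shift}). After taking expectations and integrating
against $f(x)dx$, the three moves change $F$ by at most
\begin{equation}\label{moves}
C\rho[f]_\rho\langle Q,|\nabla F|(J)\rangle,\quad\text{with}\quad
Q=P_I^+\otimes P_{I'},\quad P_I^+\otimes P_{I'}^+,\quad P_I\otimes P_{I'}^+,
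\end{equation}
respectively. In particular,
\begin{equation}\label{transfer}
|\langle T_If\otimes P_{I'}-P_I\otimes T_{I'}f,F\rangle|
\le C\rho[f]_\rho\langle P_I\otimes P_{I'},|\nabla F|(J)\rangle.
\end{equation}

{\it Step 3: absorption of high frequencies.}
Let $I$ be a cell of level $k\ge1$, and let $\rho=\rho_k$. Let $P^k$ be the law
of the whole reservoir, and let $P^k_{I,f}$ be the same product measure with
$P_I$ replaced by $T_If$. We claim that if the Fourier transform $\widehat f$
vanishes on the ball of radius $1/\rho$, then
\begin{equation}\label{absorb}
|\langle P^k_{I,f},F\rangle|\le
C\rho[f]_\rho\Big\langle P^k,\int w_I(t)|\nabla F|(dt)\Big\rangle,
\qquad\sum_Iw_I(t)\le C,
\end{equation}
where the weights $w_I\ge0$ depend only on the configuration of this reservoir.

Take a Schwartz probability density $\varphi$ with $\widehat\varphi$ supported
in the unit ball, and let $\varphi_\rho:=\rho^{-d}\varphi(\cdot/\rho)$. Then
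$f*\varphi_\rho=0$. For each cell $I'$ of level $k$, put
\[
P^{\rm a}_{I'}:=c_1\int\varphi_\rho(y)\Psi_yP^+_{I'}\,dy,\qquad
P^{\rm r}_{I'}:=P_{I'}-P^{\rm a}_{I'}.
\]
By (\ref{shift}), for $c_1$ small we have
$c_2P^+_{I'}\le P^{\rm a}_{I'}\le P^+_{I'}$ with $c_2\in(0,1)$. So the density
of $P^{\rm r}_{I'}$ with respect to $P_{I'}$ lies in $[0,1]$, and is at most
$1-c_2$ on full configurations.

Expand the product of the $P_{I'}=P^{\rm a}_{I'}+P^{\rm r}_{I'}$ over the cells
to the right of $I$, according to the first cell $I'$ which carries
$P^{\rm a}$. The expansion converges in total variation. In the term indexed by
$I'$, the cells $I$ and $I'$ are in the state
$(\Psi_{x-s}\eta^+,\Psi_y\eta')$, with weight
$c_1f(x)\varphi_\rho(y)dx\,dy\,P^+_{I'}(d\eta')$. Deform this state through
\[
(\Psi_{x-s+\tau y}\eta^+,\Psi_{(1-\tau)y}\eta'),\qquad0\le\tau\le1.
\]
At $\tau=1$ it depends on $(x,y)$ only through $x+y$, so the integral of $F$
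vanishes. By (\ref{free}), (\ref{fill}) and (\ref{shift}), the term is at most
\[
C\rho[f]_\rho\big\langle P^k,\one_{\{I,I'\text{ full}\}}(1-c_2)^{n(I,I')}
|\nabla F|(J)\big\rangle,
\]
where $n(I,I')$ is the number of full cells strictly between $I$ and $I'$, and
$J$ is the smallest interval containing both. Summing over $I'$ defines $w_I$.
For given $t$ and $n$, at most $n+2$ pairs of full cells satisfy $t\in J$ and
$n(I,I')=n$. Hence $\sum_Iw_I(t)\le\sum_n(n+2)(1-c_2)^n$, which proves
(\ref{absorb}).

{\it Step 4: coding $Y$ on a unit interval.}
Let $r_1$ bound the jumps of $Y$. By Doob's inequality there is $a_1\ge1$ with
$\PP(\|Y\|_t\ge a_1)\le t/8$ for all $t$. Let $A:=n_0(a_1+r_1)$, where the
integer $n_0$ is chosen below. Put $\tau_0:=0$, and let $\tau_i$ be the first
time after $\tau_{i-1}$ at which $\|Y_t-Y_{\tau_{i-1}}\|\ge A$. By the strong
Markov property, $\PP(\tau_1\le t)\le(t/8)^{n_0}$.

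For each $i$ with $\tau_i\le1/2$, record the leftmost longest dyadic interval
$J_i\subset(\tau_{i-1},\tau_i]$ and the vector
$y_i:=\lfloor Y_{\tau_i}\rfloor-\lfloor Y_{\tau_{i-1}}\rfloor\in\mathbb{Z}^d$.
Do the same on $(1/2,1]$ for $Y_t-Y_{1/2}$. The pair
$\kappa=(\kappa',\kappa'')$ of these two lists is the {\it code} of $Y$, and we
number its entries $(J_1,y_1),\dots,(J_\ell,y_\ell)$. Since
$\tau_i-\tau_{i-1}\le4|J_i|$, a given list has probability at most
$\prod_i(|J_i|/2)^{n_0}$.

Let $f_\kappa$ be the density of $Y_1$ on the event that the code is $\kappa$.
It vanishes outside a ball of radius $CA(1+\ell)$. It is the convolution of two
functions bounded by the density of $Y_{1/2}$, with integrals $\PP(\kappa')$
and $\PP(\kappa'')$. By the Cauchy--Schwarz inequality,
\[
\sup f_\kappa\le C\prod_{i\le\ell}(|J_i|/2)^{n_0/2}.
\]
By (\ref{fill}) and (\ref{shift}), there is $C_1\ge1$, independent of $A$, such
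that
\begin{equation}\label{aux}
\Law(\Psi_y\eta^+)\le C_1A^{3m}|J|^{-m}P_J
\end{equation}
for all auxiliary cells $J$ and all $\|y\|\le2A+d+m$. Let
$B_\kappa:=\prod_{i\le\ell}C_1A^{3m}|J_i|^{-m}$. Each $y_i$ takes at most
$CA^d$ values, and $(0,1]$ contains $2^l$ dyadic intervals of length $2^{-l}$.
So, for $n_0\ge2m+4$, the sum of $C_1A^{3m}|J|^{-m}(|J|/2)^{n_0/2}$ over all
possible entries $(J,y)$ is at most $CA^{d+3m}2^{-n_0/2}$. As $A$ is linear in
$n_0$, we can fix $n_0$ so that this is less than $1/2$. Then
\begin{equation}\label{codes}
\sum_\kappa(1+\ell)^MB_\kappa\sup f_\kappa<\infty\qquad\text{for every }M.
\end{equation}
In particular, the density $f_Y=\sum_\kappa f_\kappa$ of $Y_1$ is bounded and
decays faster than any power. From now on constants may depend on $A$.

{\it Step 5: replacing $Y$ by jumps of the reservoirs.}
Let $I$ be the main cell on $(0,1]$, with configuration $\eta$ and created sum
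$s$. Let $P_{\rm aux}$ be the law of the auxiliary reservoir on $(0,1]$. Given
the code, let $\eta_i$ and $s_i$ be the configuration and the created sum of
the auxiliary cell $J_i$, with $s_0:=0$. Delete $Y$, and make the replacements
\[
\eta_i\mapsto\Psi_{y_i-s_{i-1}}\eta_i^+\quad(i\le\ell),\qquad
\eta\mapsto\Psi_{Y_1-(y_1+\dots+y_\ell)-s_\ell-s}\,\eta^+.
\]
The first $i$ auxiliary replacements add $y_1+\dots+y_i+s_i$ in total, and the
shift of the main cell is bounded by $C$. Hence {\it the new path is within a
constant of the old one on $[0,1]$, and has exactly the same value at time
$1$.}

Let $Q_Y$ be the new joint law of the two reservoirs of level $0$ on $(0,1]$,
and let $Q:=P_{\rm aux}\otimes P_I^+$. We claim that
\begin{equation}\label{block}
Q_Y\ge cQ,\qquad
|\langle Q_Y-P_{\rm aux}\otimes T_If_Y,F\rangle|\le C\langle Q,|\nabla F|(I)\rangle.
\end{equation}
For the first inequality, keep only the event that the code is empty and
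$\eta$ is full. The code is empty with positive probability, and on this event
the only change is $\eta\mapsto\Psi_{Y_1}\eta$ with $\|Y_1\|\le2A$. So
(\ref{shift}) applies.

For the second, fix $\kappa$ and give $x=Y_1$ the weight $f_\kappa(x)dx$. Start
from the untouched auxiliary reservoir and from $\Psi_{x-s}\eta^+$. For
$i=1,\dots,\ell$, fill $J_i$ continuously, and then shift it by
$\tau(y_i-s_{i-1})$, $0\le\tau\le1$. Throughout, shift the main cell so as to
keep the sum constant. These $2\ell$ moves have bounded speed and end at the
replacement above. At each instant the main cell is in a state
$\Psi_{x-b}\eta^+$, where $\|b\|\le C(1+\ell)$ and $b$ does not depend on $x$.
As in (\ref{free}), we may replace $x-b$ by an independent variable, with
weight $\sup f_\kappa$ on a ball of radius $C(1+\ell)$. We then use
(\ref{fill}) and (\ref{shift}) in the main cell. In each auxiliary cell we use
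(\ref{fill}) or (\ref{aux}), conditionally on the preceding ones. The total
change of $F$ is at most
\[
C(1+\ell)^{d+3m+1}B_\kappa\sup f_\kappa\ \langle Q,|\nabla F|(I)\rangle,
\]
and (\ref{codes}) gives (\ref{block}). The same construction applies to $Y'$,
and to every unit interval.

{\it Step 6: interpolation.}
Under $\PP_\theta$, let the reservoirs of level $0$ have law
$Q_\theta:=\theta Q_Y+(1-\theta)Q_{Y'}$, independently on each $(n-1,n]$,
$n\le h$, and let the rest of $L$ be unchanged. The errors of Step 5 do not
accumulate, since they vanish at integer times. So $L+Y$ and $L+Y'$ are within
a constant of processes with laws $\PP_1$ and $\PP_0$. By Lemma~\ref{dual} (ii),
it remains to prove that
\begin{equation}\label{goal}
\Big|\frac{d}{d\theta}\E_\theta F\Big|\le
C\sum_{k=0}^K2^k\rho_k^{-1}\ \E_\theta\|\nabla F\|.
\end{equation}

The derivative is a sum over $n\le h$. In the $n$-th term, the factor
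$Q_\theta$ on $(n-1,n]$ is replaced by $Q_Y-Q_{Y'}$. Let $I_0$ be the main cell
on $(n-1,n]$, let $I_k$ be the cell of level $k$ containing this interval, and
let $g:=f_Y-f_{Y'}$. By (\ref{block}), we may replace $Q_Y-Q_{Y'}$ by
$P_{\rm aux}\otimes T_{I_0}g$. Next we make the first two moves of
(\ref{three}), from $I_0$ to $I_1$. Since $Q\le CQ_\theta$, (\ref{block}) and
(\ref{moves}) show that these changes cost at most
$C\E_\theta|\nabla F|(I_1)$.

The cell $I_0$ is now in the state $\eta^+$. Conditionally on $(\eta^+,s)$, the
cell $I_1$ carries the measure $T_{I_1}g_1$, where $g_1:=g(\cdot+s)$. All the
bounds below are uniform in $\|s\|\le m$. Because
$P_{\rm aux}\otimes\Law(\eta^+)\le CQ_\theta$, they turn into expectations
under $\PP_\theta$ when the conditioning is removed.

Since $Y$ and $Y'$ are centered, $\int g_1=0$ and $\int xg_1(x)dx=0$. Take a
Schwartz function $\chi$ with $\widehat\chi=1$ on the unit ball, and let
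$g_{k+1}:=g_1*\rho_k^{-d}\chi(\cdot/\rho_k)$ for $k\ge1$. Taylor's formula of
order two for $\chi$, together with the rapid decay of $g_1$, gives
\[
[g_k]_{\rho_k}+[g_{k+1}]_{\rho_k}\le C\rho_k^{-2}.
\]
Moreover, the Fourier transform of $g_k-g_{k+1}$ vanishes on the ball of radius
$1/\rho_k$.

For $k=1,\dots,K-1$, write $T_{I_k}g_k=T_{I_k}(g_k-g_{k+1})+T_{I_k}g_{k+1}$.
Bound the first part by (\ref{absorb}), and move the second to $I_{k+1}$ by
(\ref{transfer}). At the end, move $T_{I_K}g_K$ to the cell $(h,2h]$ of level
$K$. The function $F$ does not depend on that cell and $\int g_K=0$, so nothing
remains. With $I_{K+1}:=(0,2h]$, the $n$-th term is therefore at most
\[
C\sum_{k=1}^K\rho_k^{-1}\,\E_\theta\int\big(w_{I_k}(t)+\one_{I_{k+1}}(t)\big)
|\nabla F|(dt).
\]
Each cell of level $k$ corresponds to at most $2^k$ values of $n$. Summing over
$n$ and using $\sum_Iw_I\le C$ gives (\ref{goal}).
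\end{proof}

\section{Exact rates in long time}

For $\beta<2$, most of the lower bounds come from the law of the supremum.

\begin{Prop}\label{lower}
Let $\beta\in(0,2)$. Let $X'$ be a L\'evy process without Gaussian component
and with radial density $r^{-1-\beta}+\mu(r)$, where $\mu$ has constant sign
and $\int(1\wedge y^2r^2)|\mu(r)|dr\le Cy^\beta$ for $0<y\le1$. Then, for all
$h\ge1$ and $b\in\R^d$, with $a=h^{1/\beta}$,
\[
W_h^a(X',Z^b)\ge c\int_{1/a}^1y^{-\beta}\int_0^{1/y}r^2|\mu(r)|\,dr\,dy.
\]
\end{Prop}

\begin{proof}
Project both processes on a unit vector $u$, and subtract from each an
independent copy. This at most doubles $W_h^a$, and it removes $b$. We get
symmetric real L\'evy processes with exponents $\psi_0(y)=c_0|y|^\beta$, where
$c_0>0$, and $\psi_1=\psi_0+\delta$, where
\[
\delta(y)=2\int\sigma(d\xi)\int(1-\cos(yr\langle u,\xi\rangle))\mu(r)dr.
\]
The function $\delta$ has constant sign, and for $0<y\le1$,
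\begin{equation}\label{delta}
cy^2\int_0^{1/y}r^2|\mu(r)|dr\le|\delta(y)|\le Cy^\beta.
\end{equation}

Let $M$ be the supremum of a real L\'evy process $\omega$ up to an independent
exponential time of mean $h$. The Wiener--Hopf factorization
(Sato~\cite{Sa}, Section 45) states that, for $\lambda>0$,
\[
-\ln\E e^{-\lambda M}=\int_0^\infty t^{-1}e^{-t/h}\,
\E\big[1-e^{-\lambda(\omega_t\vee0)}\big]dt.
\]
For a symmetric process with exponent $\psi$, the Fourier representation of
$e^{-\lambda|x|}$ and Frullani's integral turn this into the classical formula
(cf.~Baxter and Donsker~\cite{BD})
\[
-\ln\E e^{-\lambda M}=\frac1\pi\int_0^\infty\frac{\lambda}{\lambda^2+y^2}
\ln(1+h\psi(y))\,dy.
\]
Take $\lambda=1/a$, and let $M_0,M_1$ correspond to $\psi_0,\psi_1$. By scaling,
$\E e^{-M_0/a}$ is a positive constant. As $\delta$ has constant sign, we may
keep only $y\in[1/a,1]$ in the difference of the two integrals. This gives
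\[
\Big|\ln\frac{\E e^{-M_1/a}}{\E e^{-M_0/a}}\Big|\ge
\frac ca\int_{1/a}^1y^{-2-\beta}|\delta(y)|dy.
\]
By (\ref{delta}) the right hand side is bounded, so
$|\E e^{-M_1/a}-\E e^{-M_0/a}|$ is at least a multiple of it. On the other hand,
conditioning on the exponential time and using $W^a_{nh}\le nW_h^a$, this
difference is at most $CW_h^a(X',Z^b)/a$. We conclude by (\ref{delta}).
\end{proof}

We come to the main result. Let $X$ be the process of Definition~\ref{model},
and let $\Sigma:=\int\xi\xi^{\top}\sigma(d\xi)$. If $\beta<2$, put
\[
X^h_t:=h^{-1/\beta}\Big(X_{ht}-ht\int_{1<\|z\|\le h^{1/\beta}}z\,\nu(dz)\Big),
\qquad X^\infty:=Z.
\]
If $\beta\ge2$, put $X^h_t:=(X_{ht}-ht\,\E X_1)/a_h$, and let $X^\infty$ be a
Brownian motion with covariance matrix $v\Sigma$. Here $a_h=(h\ln h)^{1/2}$ and
$v=1/2$ for $\beta=2$, while $a_h=h^{1/2}$ and
$v=\frac1{2-\alpha}+\frac1{\beta-2}$ for $\beta>2$.

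\begin{Thm}\label{main}
Let $(\alpha,\beta)\in(0,2)\times(0,\infty)$ with $\alpha\ne\beta$.

\noindent (i) As $h\to\infty$,
\[
W_1^1(X^h,X^\infty)\asymp
\begin{cases}
h^{-1/\beta},&\text{if $\beta<1$ and $\sigma$ is two-sided},\\
h^{-1/\beta}\ln h,&\text{if $\beta<1$ and $\sigma$ is one-sided, or if $\beta=1$},\\
h^{1-2/\beta},&\text{if $1<\beta<2$},\\
(\ln h)^{-1/2},&\text{if $\beta=2$},\\
h^{1/\beta-1/2},&\text{if $\beta>2$}.
\end{cases}
\]
The lower bounds remain true when any drift, possibly depending on $h$, is
added to $X^h$.

\noindent (ii) Let $\beta<2$. There are a constant $C$ and a coupling with
$\sup_{t\ge0}\|X_t-Z_t\|\le C$ a.s.\ if and only if $\beta<1$ and $\sigma$ is
two-sided.
\end{Thm}

\begin{proof}
Assume first that $\beta<2$, and let $a=h^{1/\beta}$. The transformation
defining $X^h$ preserves the law of $Z$, so
$W_1^1(X^h,X^\infty)=W_h^a(X,Z)/a$. Adding a drift to $X^h$ amounts to replacing
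$Z$ by some $Z^b$.

Each of $X$ and $Z$ is the sum of $R$, with $c_0=r_0=1$, and of a centered
process with bounded jumps. Hence $W_h(X,Z)\le C\Phi(h)$ by
Lemma~\ref{two} (i). This gives the second and third upper bounds.

Next let $L$ be given by (\ref{cf}) with radial density
$\frac12\one_{(0,1]}+r^{-1-\beta}\one_{(1,\infty)}$. Then $X=L+Y$ and $Z=L+Y'$,
where $Y,Y'$ are centered with bounded jumps. The radial density of $Y$ is at
least $\frac12r^{-1-\alpha}$ on $(0,1]$. So the characteristic function of
$Y_{1/2}$ is bounded by $e^{-c\|y\|^\alpha}$ for $\|y\|\ge1$, and $Y_{1/2}$ has a
bounded density. The same holds for $Y'$. Theorem~\ref{bounded} now gives the
first upper bound and the ``if'' part of (ii).

Proposition~\ref{lower}, with
$\mu=(r^{-1-\alpha}-r^{-1-\beta})\one_{(0,1]}$, gives
$W_h^a(X,Z^b)\ge c\int_{1/a}^1y^{-\beta}dy$. This is of order $1$, $\ln h$ or
$h^{1-1/\beta}$, according as $\beta<1$, $\beta=1$ or $\beta>1$.

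It remains to improve this to $c\ln h$ when $\beta<1$ and
$\langle u,\xi\rangle\ge0$ $\sigma$-a.e.\ for some unit vector $u$. The processes
$-\langle u,X\rangle$ and $-\langle u,Z\rangle$ have no positive jumps, so their
cumulant generating functions are finite on $[0,\infty)$. These functions
differ at $1$, because $\mu$ is nonzero and of constant sign. Call the processes
$\omega^1,\omega^2$ and the functions $\Lambda_1,\Lambda_2$, in such an order
that $5\delta:=\Lambda_1(1)-\Lambda_2(1)>0$. Let $s:=\Lambda_1'(1)$ and
$I:=s-\Lambda_1(1)\ge0$. For large $\ell$, exponential tilting with the law of
large numbers, and Chernoff's bound, give respectively
\[
\PP(\omega^1_\ell\ge(s-\delta)\ell)\ge\tfrac12e^{-(I+\delta)\ell},\qquad
\PP(\omega^2_\ell\ge(s-2\delta)\ell)\le e^{-(I+3\delta)\ell}.
\]
Take $\ell=(\ln h)/(I+2\delta)$, and consider $\lfloor h/\ell\rfloor$ disjoint
intervals of length $\ell$ in $[0,h]$. With probability tending to one, some
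increment of $\omega^1$ over these intervals is at least $(s-\delta)\ell$, while
no increment of $\omega^2$ reaches $(s-2\delta)\ell$. On this event
$\|X-Z\|_h\ge\delta\ell/2$, whatever the coupling.

The same argument covers $Z^b$ when $\|b\|\le C(\ln h)/h$. No other $b$ needs to
be considered. Indeed, $W_h^a(X,Z^b)\le\ln h$ implies
$W_h^a(Z,Z^b)\le C\ln h$, while the characteristic functions at time $h$ show
that $W_h^a(Z,Z^b)\ge c(a\wedge\|b\|h)$. This proves (i) for $\beta<2$. The
lower bounds for $W_h^a(X,Z)$ tend to infinity unless $\beta<1$ and $\sigma$ is
two-sided, which gives the ``only if'' part of (ii).

Finally let $\beta\ge2$, and define $J$ by $2^J\le h^{1/\beta}<2^{J+1}$. Split
$X_t-t\,\E X_1$ into independent centered parts, with jump sizes in $(0,1]$, in
$(2^j,2^{j+1}]$ for $0\le j<J$, and in $(2^J,\infty)$. The supremum of the last
part over $[0,h]$ has mean at most $Ch2^{J(1-\beta)}\le Ch^{1/\beta}$. The part
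of index $j$ is the part of index $0$ with space multiplied by $2^j$ and time by
$2^{j\beta}$. So Lemma~\ref{kmt} approximates the sum of all parts but the last
by a Brownian motion, with mean error at most
\[
C(1+\ln h)+C\sum_{j<J}2^j\big(1+\ln(h2^{-j\beta})\big)\le Ch^{1/\beta}.
\]
Its covariance matrix is $v_h\Sigma$, where
$v_h=\frac1{2-\alpha}+\int_1^{2^J}r^{1-\beta}dr$. We have
$v_h=v+O(h^{2/\beta-1})$ if $\beta>2$, and $v_h=\frac12\ln h+O(1)$ if $\beta=2$.
Multiplying the Brownian motion by a scalar to remove these remainders costs at
most $Ch^{1/\beta}$. Hence $W_1^1(X^h,X^\infty)\le Ch^{1/\beta}/a_h$.
Conversely, with probability $1-e^{-\sigma(S^{d-1})/\beta}$, the process $X$ has
a jump larger than $h^{1/\beta}$ in $[0,h]$. On this event $X^h$ is at distance
at least $h^{1/\beta}/(2a_h)$ from every continuous path.
\end{proof}

The dependence on $\epsilon$ in Theorem~\ref{general} is also the right one.

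\begin{Prop}\label{sharp}
Let $\epsilon$ be positive and nonincreasing with limit $0$. Let $X'$ have no
Gaussian component and radial density
$(1+\epsilon(r)\one_{\{r>1\}})r^{-1-\beta}$. If $1\le\beta<2$, then
$\inf_bW_h^a(X',Z^b)$ has exactly the order of the right hand side of
(\ref{genbound}), as $h\to\infty$. The same is true if $\beta<1$ and
$\epsilon(r)=r^{-\kappa}$ with $0<\kappa<1$.
\end{Prop}

\begin{proof}
Proposition~\ref{lower} and Fubini's theorem give the lower bound
\[
c\int_1^{a/2}\epsilon(r)\Big(r^{1-\beta}\int_{1/a}^{1/r}y^{-\beta}dy\Big)dr.
\]
For $\beta\ge1$, the factor in parentheses is of order $\Phi(hr^{-\beta})$. The
range $r\in[1,2]$ accounts for the term $\Phi(h)$, and by monotonicity the range
$[a/4,a/2]$ accounts for the missing range $[a/2,a]$. For $\beta<1$, the factor
is of order $1$, and both bounds are of order $a^{1-\kappa}$.
\end{proof}

\section{Concluding remarks}

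\noindent $\bullet$ Theorem~\ref{bounded} allows a Gaussian component in $Y$.
Thus, if $\beta<1$, $\sigma$ is two-sided and $B$ is a Brownian motion
independent of $Z$, then $Z+B$ stays forever within a constant of a suitable
copy of $Z$. No statistical procedure can reliably tell these two processes
apart from an infinitely long record, if the record may contain arbitrary errors
of that constant size.

\vspace{1em}
\noindent $\bullet$ The short time limit of the pure layered stable process
needs none of this. Its L\'evy measure differs from $\nu_\sigma^\alpha$ by a
finite measure. Up to a drift, the process therefore coincides on $[0,h]$ with
an $\alpha$-stable process outside an event of probability $O(h)$. General short
time results are given in \cite{GKM}.

\vspace{1em}
\noindent $\bullet$ Two questions are left open. For $\beta<1$ and a general
function $\epsilon$, the bounds of Theorem~\ref{general} and
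Proposition~\ref{lower} may differ by a factor of order at most $\ln h$. Also,
our couplings for $\beta<2$ are obtained by duality, and it would be useful to
have versions which can be simulated.

\begin{thebibliography}{99}

\bibitem{Ba} P. B\'artfai, Die Bestimmung der zu einem wiederkehrenden Prozess
geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer
einzigen Realisation, {\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 161--168.

\bibitem{BD} G. Baxter and M. D. Donsker, On the distribution of the supremum
functional for processes with stationary independent increments, {\it Trans.
Amer. Math. Soc.} {\bf 85} (1957), 73--87.

\bibitem{Bi} J.-M. Bismut, Calcul des variations stochastique et processus de
sauts, {\it Z. Wahrsch. Verw. Gebiete} {\bf 63} (1983), 147--235.

\bibitem{C} S. Chatterjee, A new approach to strong embeddings, {\it Probab.
Theory Related Fields} {\bf 152} (2012), 231--264.

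\bibitem{CNX} P. Chen, I. Nourdin and L. Xu, Stein's method for asymmetric
$\alpha$-stable distributions, with application to the stable CLT, {\it J.
Theoret. Probab.} {\bf 34} (2021), 1382--1407.

\bibitem{CDH} L. Coutin, L. Decreusefond and L. Huang, Rate of convergence in
the functional central limit theorem for stable processes, arXiv:2401.16834.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On a new law of large numbers,
{\it J. Analyse Math.} {\bf 23} (1970), 103--111.

\bibitem{GKM} J. Gonz\'alez C\'azares, D. Kramer-Bang and A. Mijatovi\'c,
Asymptotically optimal Wasserstein couplings for the small-time stable domain of
attraction, arXiv:2411.03609.

\bibitem{GZ} F. G\"otze and A. Yu. Zaitsev, Bounds for the rate of strong
approximation in the multidimensional invariance principle, {\it Theory Probab.
Appl.} {\bf 53} (2009), 59--80.

\bibitem{HM} G. Hal\'asz and P. Major, Reconstructing the distribution from
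partial sums of samples, {\it Ann. Probab.} {\bf 5} (1977), 987--998.

\bibitem{HK} C. Houdr\'e and R. Kawai, On layered stable processes,
arXiv:math/0503742; {\it Bernoulli} {\bf 13} (2007), 252--278. (Numbering refers
to the arXiv version.)

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial
sums of independent RV's, and the sample DF, I and II, {\it Z. Wahrsch. Verw.
Gebiete} {\bf 32} (1975), 111--131, and {\bf 34} (1976), 33--58.

\bibitem{LO} T. S. Lim and R. S. Ooi, Optimal couplings of L\'evy processes in
the class of immersion couplings, arXiv:2606.24290.

\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{St} V. Strassen, The existence of probability measures with given
marginals, {\it Ann. Math. Statist.} {\bf 36} (1965), 423--439.

\bibitem{Z} A. Yu. Zaitsev, Multidimensional version of the results of Koml\'os,
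Major and Tusn\'ady for vectors with finite exponential moments, {\it ESAIM
Probab. Statist.} {\bf 2} (1998), 41--108.

\end{thebibliography}

\end{document}
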